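\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\vV}{\mathbf{v}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability for Serrin's problem in convex cones]{A short proof of the optimal stability estimate for Serrin's problem in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lipschitz stability estimate of Pacella, Poggesi and Roncoroni for Serrin's problem in a convex cone, with the same constant. The proof evaluates one integral in two ways and bounds it from below by means of a concave cut-off function. It uses no Pohozaev identity, no second derivatives on the boundary, and no smoothness of the cone. The estimate in terms of the Hausdorff distance is also recovered.
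\end{abstract}

\keywords{Serrin's overdetermined problem, convex cones, quantitative stability, concave cut-off functions}
\subjclass[2020]{Primary 35N25, 35B35; Secondary 35A23}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main result of \cite{PPR}, which measures how close a domain in a convex cone is to a spherical sector when its torsion function has almost constant normal derivative.

Let $\Si\subseteq\RR^N$, $N\ge2$, be an open convex cone with vertex at the origin; $\Si=\RR^N$ is allowed. Let $\Om$ be a smooth bounded domain such that $G:=\Si\cap\Om$ is a connected Lipschitz domain, with exterior unit normal $\nu$. We write
$$
\Ga_0:=\Si\cap\pa\Om,\qquad \Ga_1:=\pa G\setminus\ol\Ga_0\subset\pa\Si ,
$$
and assume that the edge $\ol\Ga_0\setminus\Ga_0$ has zero surface measure. This includes the setting of \cite{PPR}, where $\Ga_1$ is also required to be smooth outside a small singular set. As in that paper, $u\in W^{1,\infty}(G)\cap W^{2,2}(G)$ is a solution of
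\begin{equation}\label{eq:problem}
\begin{cases}
\De u=N & \text{in } G,\\
u=0 & \text{on } \Ga_0,\\
u_\nu=0 & \text{on } \Ga_1 .
\end{cases}
\end{equation}
The mean value of $u_\nu$ on $\Ga_0$ is $R:=N|G|/|\Ga_0|$.

If $u_\nu\equiv R$ on $\Ga_0$, then $G$ is the intersection of $\Si$ with a ball. For $\Si=\RR^N$ this is the theorem of Serrin \cite{Se}, reproved by Weinberger \cite{We}; its stability is studied, among other places, in \cite{ABR,BNST,Fe,MP2,MP3,MP6}. For convex cones rigidity is due to Pacella and Tralli \cite{PT} (see also \cite{CR,Pog3}), and it may fail without convexity \cite{IPW}.

To state the stability estimates, let $E$ be the smallest linear subspace of $\RR^N$ containing $\nu(x)$ for a.e.\ $x\in\Ga_1$, and let $k:=\dim E$. Denoting by $v_A$ the mean value of $v$ on $A$, we choose the center
\begin{equation}\label{eq:z}
z:=\text{the orthogonal projection of } (x-\na u)_G \text{ onto } E^\perp .
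\end{equation}
Let $\de_A$ be the distance from a set $A$, and let $\mu^{-1}$, $\eta^{-1}$ be the best constants in
\begin{align}
\|v-v_G\|_{L^2(G)}&\le\mu^{-1}\|\de_{\pa G}\na v\|_{L^2(G)},
&& v\in W^{1,2}(G),\label{eq:mu}\\
\|\vV\|_{L^2(G)}&\le\eta^{-1}\|\de_{\Ga_0}D\vV\|_{L^2(G)},
&& \vV\in W^{1,2}(G;E),\ \ \lan\vV,\nu\ran=0\text{ on }\Ga_1 .\label{eq:eta}
\end{align}
Both are finite (see \cite{BS,Pog4} and Subsection \ref{sub:eta}). The constant called $\La_{2,1}(k)$ in \cite{PPR} is
$$
\La:=\mu^{-1}\ \text{ if }k=0,\qquad
\La:=\eta^{-1}\ \text{ if }k=N,\qquad
\La:=\max\{\mu^{-1},\eta^{-1}\}\ \text{ otherwise}.
$$
Finally, following \cite{Pog3}, $G$ satisfies the \emph{$r_i$-uniform interior sphere condition relative to $\Si$} if for each $x\in\ol\Ga_0$ there is a ball of radius $r_i$, centered in $\ol G$, that touches $\ol\Ga_0$ at $x$ and whose closure meets $\ol\Ga_0$ nowhere else.

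\begin{thm}[Lipschitz stability; {\cite[Theorem 1.1]{PPR}}]\label{thm:main}
Let $\Si$, $G$, $u$, $z$ be as above, and let $u_\nu\ge m>0$ on $\Ga_0$. Then
\begin{equation}\label{eq:main}
\big\||x-z|-R\big\|_{L^2(\Ga_0)}
\le\|x-z-R\nu\|_{L^2(\Ga_0)}
\le\frac{2N\La^2+3}{2m}\,\|u_\nu^2-R^2\|_{L^2(\Ga_0)} .
\end{equation}
Under the $r_i$-uniform interior sphere condition relative to $\Si$, the hypothesis $u_\nu\ge m$ holds with $m=r_i$.
\end{thm}

The second result concerns $\rho_e:=\max_{\ol\Ga_0}|x-z|$ and $\rho_i:=\min_{\ol\Ga_0}|x-z|$. For $0<\theta\le\pi/2$ and $a>0$, the \emph{$(\theta,a)$-uniform interior cone condition} asks that for each $x\in\pa G$ there be a unit vector $\omega$ with
$$
w+\{y:\ \lan y,\omega\ran>|y|\cos\theta,\ |y|<a\}\subset G
\quad\text{for all } w\in B_a(x)\cap\ol G .
$$

\begin{thm}[Stability for $\rho_e-\rho_i$; cf.\ {\cite[Theorem 1.2]{PPR}}]\label{thm:radii}
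In addition to the hypotheses of Theorem \ref{thm:main}, let $G$ satisfy the $(\theta,a)$-uniform interior cone condition, and set $\ve:=\|u_\nu-R\|_{L^2(\Ga_0)}$. Then
$$
\rho_e-\rho_i\le C\,\Phi(\ve),\qquad
\Phi(\ve):=\begin{cases}
\ve\,\sqrt{\max\{\log(1/\ve),1\}} & \text{if } N=2,\\
\ve^{2/N} & \text{if } N\ge3,
\end{cases}
$$
where $\Phi(0):=0$ and $C$ is explicit in terms of $N$, $\theta$, $a$, $\eta^{-1}$, $m$, $\|\na u\|_{L^\infty(G)}$ and the diameter $d_G$.
\end{thm}

For $N=2$, the profile in \cite{PPR} has the logarithm in place of its square root.

Both the original proof and the present one work with the harmonic function
$$
h:=\tfrac12|x-z|^2-u .
$$
The proof in \cite{PPR} imports two identities from \cite{Pog3}. One is a weighted trace identity for $\na h$. The other is
\begin{equation}\label{eq:old}
\int_G(-u)|\na^2h|^2\,dx+\int_{\Ga_1}u\,\lan\na^2u\na u,\nu\ran\,dS
=\frac12\int_{\Ga_0}(R^2-u_\nu^2)\,h_\nu\,dS ,
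\end{equation}
the version for cones of an identity that Magnanini and Poggesi \cite{MP2} obtained from the Pohozaev identity and ideas in \cite{We,PS}. Both contain the integral over $\Ga_1$ of second derivatives of $u$. This calls for boundary regularity of $u$ and for control of the singular set of the cone. The sign of that integral is then read from the second fundamental form of $\pa\Si$, as in \cite{PT}.

Here all of this is replaced by the study of one quantity,
\begin{equation}\label{eq:I}
I:=\int_G\lan\na^2h\na h,\na u\ran\,dx .
\end{equation}
Both $\na^2h\na h$ and $\na^2h\na u$ are gradients. By the symmetry of $\na^2h$, the integral $I$ can therefore be evaluated in two ways, each by one integration by parts, and no term on $\Ga_1$ appears (Lemma \ref{lem:two}). Moreover $I\ge\int_G(-u)|\na^2h|^2\,dx$ (Lemma \ref{lem:bochner}). To see this we cut off near $\pa\Si$ with a \emph{concave} function, so that the term containing the Hessian of the cut-off has a sign and can be discarded. Theorem \ref{thm:main} follows in a few lines, and its proof quotes only standard facts on Sobolev and harmonic functions.

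Several ingredients are not new. The function $h$, the comparison with paraboloids, and the plan of absorbing a boundary norm of $\na h$ come from \cite{MP2,MP3,Pog3,PPR}; see also \cite{Fe}. The first formula in Lemma \ref{lem:two} is the usual first step towards the trace identity of those papers. For $\Si=\RR^N$, identity \eqref{eq:old} is derived from a single, longer, divergence formula in \cite{MMP}. The middle norm in \eqref{eq:main} is used, for $\Si=\RR^N$, in \cite{MP6,CGPS}. Lemma \ref{lem:bochner} is a Bochner-type inequality of a kind that is classical on convex domains, where it is usually obtained from the curvature of a smooth boundary and by approximating the domain \cite[Chapter 3]{Gr}. The contribution of this note is the reduction to \eqref{eq:I} and the proof of that lemma by concave cut-offs.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the two estimates that use the convexity of $\Si$. Theorems \ref{thm:main} and \ref{thm:radii} are proved in Sections \ref{sec:main} and \ref{sec:radii}. Section \ref{sec:remarks} collects some complements that are not needed for these proofs.

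\section{Preliminary estimates}\label{sec:prelim}

From now on $\de:=\de_{\Ga_0}$. The function $u$ is Lipschitz on $\ol G$ and smooth in $G\cup\Ga_0$, with $\na u=u_\nu\nu$ on $\Ga_0$. At a.e.\ $x\in\Ga_1$ the boundary $\pa G$ has a tangent hyperplane. Since $G\subset\Si$, it coincides with any supporting hyperplane of $\Si$ at $x$, and so
\begin{equation}\label{eq:support}
\lan x-y,\nu(x)\ran\ge0\quad\text{for all } y\in\ol\Si .
\end{equation}
Taking $y=0$ and $y=2x$ gives $\lan x,\nu\ran=0$. As $z\in E^\perp$, we get $h_\nu=0$ a.e.\ on $\Ga_1$.

The divergence theorem holds for $W^{1,1}$ fields on the Lipschitz domain $G$. Applied to $f\na u$ and $f\na h$, with $f\in W^{1,2}(G)$, it gives
\begin{align}
\int_G\lan\na f,\na u\ran\,dx&=\int_{\Ga_0}f\,u_\nu\,dS-N\int_Gf\,dx,\label{eq:Gu}\\
\int_G\lan\na f,\na h\ran\,dx&=\int_{\Ga_0}f\,h_\nu\,dS .\label{eq:Gh}
\end{align}
Since $W^{1,2}(G)\cap L^\infty(G)$ is an algebra, $f$ may be any product of components of $\na u$, components of $\na h$, and Lipschitz functions.

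\begin{lem}\label{lem:barrier}
We have $-u\ge\de^2/2$ in $G$. Under the $r_i$-uniform interior sphere condition relative to $\Si$, we also have $u_\nu\ge r_i$ on $\Ga_0$.
\end{lem}

\begin{proof}
Fix $y\in\ol G$ and let $w(x):=\frac12(|x-y|^2-\de(y)^2)$. Then $u-w$ is harmonic, and $\psi:=(u-w)^+$ vanishes on $\Ga_0$. By \eqref{eq:support},
$$
\int_G|\na\psi|^2\,dx=\int_G\lan\na\psi,\na(u-w)\ran\,dx
=-\int_{\Ga_1}\psi\,\lan x-y,\nu\ran\,dS\le0 .
$$
Hence $u\le w$ in $G$, and the first claim follows by evaluating at $x=y$.

Now let $x\in\Ga_0$ and let $y$ be the center of the touching ball, so that $\de(y)=|x-y|=r_i$. The convex set $\Si\cap B_{r_i}(y)$ meets $G$ but not $\pa G$, so it lies in $G$; in particular, so does the open segment from $y$ to $x$. On this segment $u\le w$, and $u(x)=w(x)=0$. Thus $\lan\na u(x),x-y\ran\ge\lan\na w(x),x-y\ran=r_i^2$. Since $u\le0$, we conclude that $u_\nu(x)=|\na u(x)|\ge r_i$.
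\end{proof}

\begin{lem}\label{lem:bochner}
The integral \eqref{eq:I} satisfies
$$
\int_G(-u)\,|\na^2h|^2\,dx\le I .
$$
\end{lem}

\begin{proof}
Set $F:=\lan\na h,\na u\ran\in W^{1,2}(G)$. Given a smooth concave function $\vp$ on $\RR^N$, let $f:=u\,\lan\na h,\na\vp\ran+(1-\vp)F$. In the derivative of $f$ along $\na h$ the two terms $\pm F\lan\na h,\na\vp\ran$ cancel, leaving
$$
\lan\na f,\na h\ran=u\,\lan\na^2h\na h,\na\vp\ran+u\,\lan\na^2\vp\na h,\na h\ran+(1-\vp)\lan\na F,\na h\ran .
$$
The middle term is non-negative, because $u\le0$ and $\vp$ is concave. So \eqref{eq:Gh} gives
\begin{equation}\label{eq:concave}
\int_Gu\,\lan\na^2h\na h,\na\vp\ran\,dx
\le\int_{\Ga_0}(1-\vp)F\,h_\nu\,dS-\int_G(1-\vp)\lan\na F,\na h\ran\,dx .
\end{equation}
By mollification, \eqref{eq:concave} holds for every concave Lipschitz function $\vp$ on $\RR^N$.

Let $\sigma$ be the signed distance from $\pa\Si$, positive in $\Si$. It is concave, being the infimum of the signed distances from the supporting hyperplanes of $\Si$. We take
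$$
\vp_j:=\min\{j\sigma,1\}\qquad(\vp_j:=1\ \text{ if }\Si=\RR^N).
$$
Since $u\vp_j$ vanishes on all of $\pa G$, we may test the equation $\De h_i=0$, where $h_i:=\pa h/\pa x_i$, with $u\vp_jh_i\in W^{1,2}_0(G)$. Summing over $i$ yields
$$
\int_G(-u)\,\vp_j|\na^2h|^2\,dx
=\int_G\vp_j\lan\na^2h\na h,\na u\ran\,dx+\int_Gu\,\lan\na^2h\na h,\na\vp_j\ran\,dx .
$$
Bound the last integral by \eqref{eq:concave} and let $j\to\infty$. On $G\cup\Ga_0\subset\Si$ we have $0\le\vp_j\le1$ and $\vp_j\to1$ pointwise. By dominated convergence the right-hand side of \eqref{eq:concave} tends to $0$, and the lemma follows.
\end{proof}

\section{Lipschitz stability in the \texorpdfstring{$L^2$}{L2}-pseudodistance: proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{lem}\label{lem:two}
We have
\begin{equation}\label{eq:two}
2I=\int_{\Ga_0}|\na h|^2u_\nu\,dS-N\int_G|\na h|^2\,dx
\qquad\text{and}\qquad
2I=\int_{\Ga_0}(R^2-u_\nu^2)\,h_\nu\,dS .
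\end{equation}
\end{lem}

\begin{proof}
Since $2\na^2h\na h=\na|\na h|^2$, the first formula is \eqref{eq:Gu} with $f=|\na h|^2$. Since
$$
2\na^2h\na u=2\na u-2\na^2u\na u=\na(R^2+2u-|\na u|^2),
$$
the second is \eqref{eq:Gh} with $f=R^2+2u-|\na u|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The component of $\na h$ in $E$ is tangent to $\Ga_1$, and its component in $E^\perp$ has zero mean by \eqref{eq:z}. We apply \eqref{eq:eta} to the first and \eqref{eq:mu} to the second, recalling that $\de_{\pa G}\le\de$. Together with Lemmas \ref{lem:barrier} and \ref{lem:bochner}, this gives
$$
\int_G|\na h|^2\,dx\le\La^2\int_G\de^2|\na^2h|^2\,dx\le2\La^2I .
$$
Using the two formulas in \eqref{eq:two} in turn, we find
\begin{align*}
m\,\|\na h\|_{L^2(\Ga_0)}^2
&\le2I+N\int_G|\na h|^2\,dx\le(1+N\La^2)\,2I\\
&\le(1+N\La^2)\,\|u_\nu^2-R^2\|_{L^2(\Ga_0)}\|\na h\|_{L^2(\Ga_0)} ,
\end{align*}
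that is,
\begin{equation}\label{eq:gradh}
\|\na h\|_{L^2(\Ga_0)}\le\frac{1+N\La^2}{m}\,\|u_\nu^2-R^2\|_{L^2(\Ga_0)} .
\end{equation}
On $\Ga_0$ we have $x-z-R\nu=\na h+(u_\nu-R)\nu$ and $u_\nu+R\ge2m$, so
$$
\big||x-z|-R\big|\le|x-z-R\nu|\le|\na h|+\frac{|u_\nu^2-R^2|}{2m} .
$$
Now \eqref{eq:main} follows from \eqref{eq:gradh}. The last assertion of the theorem is part of Lemma \ref{lem:barrier}.
\end{proof}

\section{Stability for \texorpdfstring{$\rho_e-\rho_i$}{the radii}: proof of Theorem \ref{thm:radii}}\label{sec:radii}

To express the constant in the stated parameters we quote one fact: under the $(\theta,a)$-uniform interior cone condition, $\mu^{-1}$ has an explicit upper bound in terms of $N$, $\theta$, $a$ and $d_G$. This is the Poincar\'e inequality for John domains of \cite{HS}; see \cite[Remark 2.4]{MP3} and \cite[Lemma A.2]{MP7}. The rest is an interpolation on cones in the manner of \cite{MP6}.

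\begin{proof}[Proof of Theorem \ref{thm:radii}]
Let $M:=\|\na u\|_{L^\infty(G)}$, and let $C$ denote constants depending only on the parameters in the statement. Since $\rho_e-\rho_i\le d_G$, we may assume $\ve<1$. By Theorem \ref{thm:main} we may also assume $\ve>0$.

As $I\ge0$, the first formula in \eqref{eq:two} gives $N\|\na h\|^2_{L^2(G)}\le M\|\na h\|^2_{L^2(\Ga_0)}$. Moreover, $\|u_\nu^2-R^2\|_{L^2(\Ga_0)}\le2M\ve$, and any two values of $\na h$ differ by at most $d_G+2M$. Hence, by \eqref{eq:gradh},
$$
\|\na h\|_{L^2(G)}\le C\ve,\qquad
\|\na h\|_{L^\infty(G)}\le d_G+2M+|G|^{-1/2}\|\na h\|_{L^2(G)}\le C ,
$$
where $|G|$ is bounded from below by the cone condition.

Fix $x\in\ol\Ga_0$ and a cone $K=\{x+t\xi:\ \xi\in S,\ 0<t<a\}\subset G$, where $S$ is a spherical cap of opening $\theta$. Integrate $\na h$ along rays and average over $K$. Splitting at $t=r\in(0,a)$ and using the Cauchy--Schwarz inequality, we get
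\begin{align*}
|h(x)-h_K|&\le\frac1{|S|}\int_S\int_0^a|\na h(x+t\xi)|\,dt\,d\xi\\
&\le r\,\|\na h\|_{L^\infty(G)}+|S|^{-1/2}\|\na h\|_{L^2(G)}\Big(\int_r^at^{1-N}dt\Big)^{1/2}.
\end{align*}
For $r=a\,\ve^{2/N}$ this is at most $C\Phi(\ve)$. By \eqref{eq:mu} we also have
$$
|h_K-h_G|\le|K|^{-1/2}\mu^{-1}d_G\,\|\na h\|_{L^2(G)}\le C\ve\le C\Phi(\ve).
$$
Since $h=\frac12|x-z|^2$ on $\ol\Ga_0$, it follows that $\rho_e^2-\rho_i^2\le C\Phi(\ve)$. Finally, \eqref{eq:Gh} with $f=1$ shows that $R$ is the mean value of $\lan x-z,\nu\ran$ on $\Ga_0$. Thus $\rho_e\ge R\ge m$, and $\rho_e-\rho_i\le(\rho_e^2-\rho_i^2)/m$.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

\subsection{Finiteness of \texorpdfstring{$\La$}{Lambda}}\label{sub:eta}
Boas and Straube \cite{BS} proved that $\mu^{-1}<\infty$ for every bounded Lipschitz domain. That $\eta^{-1}<\infty$ is proved by compactness in \cite{Pog4}, assuming that $\nu$ is continuous on the relevant part of the boundary. The following direct form of that argument covers all convex cones.

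Let $\vV$ be as in \eqref{eq:eta} and set $A:=\|\de\,D\vV\|_{L^2(G)}$. By \eqref{eq:mu}, $\|\vV-\vV_G\|_{L^2(G)}\le\mu^{-1}A$, so it remains to bound $\vV_G\in E$. For $\psi\in C_c^\infty(\RR^N\setminus\ol\Ga_0)$, put
$$
b_\psi:=\int_G\na\psi\,dx=\int_{\Ga_1}\psi\,\nu\,dS\in E .
$$
These vectors span $E$, because a vector orthogonal to all of them is orthogonal to $\nu$ a.e.\ on $\Ga_1$. From $\int_G\dv(\psi\vV)\,dx=0$ and $|\psi|\le\|\na\psi\|_{L^\infty}\,\de$ we obtain
$$
|\lan\vV_G,b_\psi\ran|=\Big|\int_G\big(\lan\vV-\vV_G,\na\psi\ran+\psi\dv\vV\big)\,dx\Big|\le C_\psi A ,
$$
with $C_\psi$ independent of $\vV$. Choosing $k$ functions $\psi$ for which the $b_\psi$ form a basis of $E$ gives $|\vV_G|\le CA$.

\subsection{The case \texorpdfstring{$\Si=\RR^N$}{of the whole space}}
Here $\vp_j\equiv1$, so Lemma \ref{lem:bochner} is an equality and its proof is one integration by parts. Combined with the second formula in \eqref{eq:two}, it gives the identity of \cite{MP2}, that is, \eqref{eq:old} with $\Ga_1=\varnothing$. Up to normalization, the function $f$ used for that formula is Weinberger's $P$-function, but only its gradient is needed.

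\subsection{Other estimates in the original paper}
Under a uniform exterior sphere condition relative to $\Si$, with radius $r_e$, the parameter $\|\na u\|_{L^\infty(G)}$ of Theorem \ref{thm:radii} is bounded in terms of $N$, $d_G$ and $r_e$. This a priori bound, recalled in \cite[Theorem 1.2]{PPR}, is \cite[Lemmas 4.7 and 4.8]{Pog3}; it is neither used nor reproved here. We have also left aside the variants in \cite[Sections 4 and 5]{PPR} that assume further geometric conditions or use another center.

\end{document}
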